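# Cross Ratios, Positivity and McShane Identities without Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Labourie–McShane identity at a boundary component holds for every ordered cross ratio, even a discontinuous one. At a cusp we prove an integrated identity in the same generality, and show that its derivative, the usual cusp identity, can fail for Hölder cross ratios. We then prove an identity with values in a unipotent group for all Θ-positive framed representations, whatever their boundary monodromy. It contains the equality conjectured by Huang and Sun for $\mathrm{PGL}(n,\mathbb R)$.

## 1 Introduction

McShane's identity [Mc] expresses the length of a horocycle on a cusped hyperbolic surface as a sum over embedded pairs of pants. Mirzakhani [Mi] found the analogue for a geodesic boundary component. Labourie and McShane [LM] recognised both as statements about *cross ratios*. These are invariant functions of four points at infinity satisfying, besides a normalisation, the cocycle identities

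$$\mathbf B(x,y,z,t)=\mathbf B(x,y,w,t)\,\mathbf B(w,y,z,t)=\mathbf B(x,y,z,w)\,\mathbf B(x,w,z,t).\tag{1}$$

Their theorems require $\mathbf B$ to be ordered and Hölder. At a cusp they also require Hölder derivatives. These hypotheses allow them to apply the Birman–Series theorem [BS].

This article has three aims: to remove all regularity at a boundary component, to determine what survives at a cusp, and to treat all positive representations.

*Throughout, $\Sigma$ is a connected oriented surface of finite type and negative Euler characteristic with at least one puncture. A puncture is a boundary component or a cusp. We write $\Gamma=\pi_1(\Sigma)$ and fix $\alpha\in\Gamma$ representing an oriented loop around a puncture.*

Let $\mathcal P_\alpha$ be the set of isotopy classes of marked pairs of pants with first boundary component $\alpha$. Its elements are represented by triples $(\alpha,\beta,\gamma)$ with $\alpha\gamma\beta=1$, up to conjugation by powers of $\alpha$. Let $\mathcal S_\alpha$ be the subset where $\beta$ is a boundary component of $\Sigma$. We write $\delta^\pm$ for the attracting and repelling fixed points of $\delta\in\Gamma$.

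We call a cross ratio *monotone* if it satisfies the non-strict form of the order condition of [LM] (Definition 2.1). No continuity is assumed.

**Theorem 1.1.** *If $\alpha$ is a boundary component, every monotone cross ratio satisfies*

$$\ell_{\mathbf B}(\alpha)=\sum_{\mathcal P_\alpha}\log\mathbf B(\alpha^+,\gamma^-,\alpha^-,\beta^+)+\sum_{\mathcal S_\alpha}\log\mathbf B(\alpha^+,\beta^+,\alpha^-,\beta^-).$$

Now let $\alpha$ be a cusp. Fix an endpoint $s$ of one of the intervals $]\beta^+,\gamma^-[$. Represent each term below by the triple for which the relevant interval, $]\beta^+,\gamma^-[$ or $]\beta^-,\beta^+[$, lies between $s$ and $\alpha^{-1}s$.

**Theorem 1.2.** *For every monotone cross ratio and every $y$ close enough to the cusp $\alpha^+$,*

$$\log\mathbf B(\alpha^+,\alpha^{-1}s,y,s)=\sum_{\mathcal P_\alpha}\log\mathbf B(\alpha^+,\gamma^-,y,\beta^+)+\sum_{\mathcal S_\alpha}\log\mathbf B(\alpha^+,\beta^+,y,\beta^-).\tag{2}$$

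Divide each term of (2) by the left hand side and let $y$ tend to $\alpha^+$. The limits, when they exist, are the *cusp gap functions* $W_{\mathbf B}$ and $W^r_{\mathbf B}$. The cusp identity of [LM] is

$$1=\sum_{\mathcal P_\alpha}W_{\mathbf B}(P)+\sum_{\mathcal S_\alpha}W^r_{\mathbf B}(P).\tag{3}$$

We prove (3) in Theorem 4.3 under a bounded distortion condition. This condition follows from the regularity hypothesis of [LM] with every Hölder requirement deleted. In view of Theorem 1.1, one might expect (3) to hold whenever its terms are defined. This is false.

**Theorem 1.3.** *Let $\Sigma$ be the torus with one cusp and let $0<\sigma<1$. There is an ordered Hölder cross ratio, in the sense of [LM], with the following properties. For distinct points $s,t$ other than $\alpha^+$, the function $y\mapsto\log\mathbf B(\alpha^+,t,y,s)$ has a nonzero derivative at $\alpha^+$, depending continuously on $(s,t)$, and*

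$$\sum_{\mathcal P_\alpha}W_{\mathbf B}(P)=\sigma .$$

For positive representations there is no such defect. Let $G$ be a simple Lie group with a Θ-positive structure in the sense of Guichard and Wienhard [GW], for instance a split group or a Hermitian group of tube type. A positive framed representation $\rho$ attaches a flag to $\alpha$. Let $U$ be the unipotent radical of its stabiliser. To each of the above intervals $J$, called *gaps*, we attach an element $u_J$ of the nonnegative semigroup of $U$.

**Theorem 1.4.** *Let $\rho$ be a Θ-positive framed representation, with arbitrary monodromy at the punctures. The ordered product of the $u_J$ over the gaps between $s$ and $\alpha^{-1}s$ converges. Its value is the factor in $U$ of $\rho(\alpha)^{-1}$, for the Levi decomposition determined by the flag at $s$. In particular, if $\rho(\alpha)\in U$, then*

$$\rho(\alpha)^{-1}=\overrightarrow{\prod_J}\,u_J .$$

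Theorem 5.2 is the precise statement. For $\mathrm{PGL}(n,\mathbb R)$ we obtain one scalar identity for each simple root. Huang and Sun [HS] proved these identities for loxodromic boundary monodromy, and for unipotent monodromy when $n=3$. For unipotent monodromy and $n\ge4$ they proved an inequality and conjectured that it is an equality [HS, §1.8].

**Corollary 1.5.** *The conjecture of Huang and Sun holds for every $n$.*

The description of the gaps is due to McShane and Mirzakhani. We estimate the error term on a tree, as do Bowditch [Bo] and Labourie–Tan [LT], and we do not use the Birman–Series theorem. Theorems 1.1 and 1.2 rest on a finitely additive form of Poincaré recurrence. This uses the first cocycle identity, which the proof of the boundary identity in [LM] does not.

Theorems 1.4 and 4.3 use a porosity argument. Fanoni and Pozzetti [FP], who credit Bowditch and Tukia, used one to prove a Basmajian identity for Anosov maximal representations. See also Yao [Ya] on the rectifiability of Θ-positive curves. The regularity theory of Canary, Zhang and Zimmer [CZZ] should offer another route to Corollary 1.5, but it does not cover general boundary monodromy.

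## 2 Cross ratios and gaps

### 2.1 The boundary at infinity

Fix a finite area hyperbolic metric on $\Sigma$ with geodesic boundary and the prescribed cusps. Let $\Lambda\subset\partial\mathbb H^2$ be the limit set of $\Gamma$. Arcs $[x,y]$ of the circle are positively oriented.

A primitive element $\delta$ representing an oriented loop around a puncture determines a closed arc $v=[\delta^-,\delta^+]$ whose interior misses $\Lambda$. For a cusp, this arc is a point. We call these arcs *vertices*, and denote their set by $\mathcal V$. They are pairwise disjoint, and the stabiliser of $v$ is generated by $\delta_v=\delta$.

Let $p$ be the vertex of $\alpha$ and let $L=\partial\mathbb H^2\setminus p$. This is an ordered line, on which $\alpha x<x$.

Let $X\subset\Lambda$ be a $\Gamma$-invariant set containing the fixed points of all nontrivial elements, for instance $X=\Lambda$.

**Definition 2.1** [Monotone cross ratio]. Consider the quadruples $(x,y,z,t)\in X^4$ for which $\{x,z\}$ and $\{y,t\}$ lie in disjoint closed arcs. A *monotone cross ratio* is a positive $\Gamma$-invariant function $\mathbf B$ on these quadruples such that

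- (1) holds whenever its terms are defined;
- $\mathbf B(x,y,z,t)\ge1$ whenever $(z,x,t,y)$ is positively oriented.

The *period* of a boundary component is $\ell_{\mathbf B}(\alpha)=\log\mathbf B(\alpha^-,\alpha y,\alpha^+,y)$, for any $y\in X\cap L$.

For disjoint closed arcs with endpoints in $X$, put

$$\mu([z,x],[t,y])=\log\mathbf B(x,y,z,t).$$

The function $\mu$ is nonnegative, invariant, and additive under subdivision of either arc. We evaluate it on open arcs by taking closures.

**Remarks.**

- An *ordered cross ratio* in [LM] is an invariant function on $\{x\ne t,\ y\ne z\}\subset\Lambda^4$ satisfying (1). It vanishes exactly when $x=y$ or $z=t$, and equals $1$ exactly when $x=z$ or $y=t$. It satisfies the above inequality strictly, and is negative when $\{x,z\}$ separates $\{y,t\}$. Such a function restricts to a monotone cross ratio. "Hölder" means Hölder on compact sets.
- Definition 2.1 also allows geodesic currents with atoms, and discontinuous cross ratios of the kind studied in [BIPP].

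### 2.2 Gaps and pairs of pants

Let $K$ be the set of $x\in\Lambda\cap L$ such that the geodesic from $\alpha^+$ to $x$ crosses none of its translates. Let $K^*=K\setminus\Gamma\alpha^+$. We use the following result of [Mc, Mi], in the form given in [LM, §3].

**Proposition 2.2** [Gaps]. *The set $K^*$ is closed in $L$. The components of its complement, called gaps, are*

- *the intervals $]\beta^+,\gamma^-[$, one for each triple $(\alpha,\beta,\gamma)$ representing a pair of pants;*
- *the intervals $]\beta^-,\beta^+[$, one for each such triple in which $\beta$ is a boundary component.*

Thus the orbits of gaps under $\langle\alpha\rangle$ are indexed by the disjoint union of $\mathcal P_\alpha$ and $\mathcal S_\alpha$. Let $K_0$ be the set of points of $K^*$ lying in no vertex.

**Lemma 2.3.** *Let $v\ne p$ be a vertex. Every point of $K\setminus v$ lies in the closed interval bounded by $\delta_v\alpha^+$ and $\delta_v^{-1}\alpha^+$ in the line $\partial\mathbb H^2\setminus v$. In particular, the points of $K^*\setminus K_0$ are isolated in $K^*$.*

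**Proof.** Suppose that $x$ lies outside this interval. For one choice of $\delta=\delta_v^{\pm1}$ and one orientation of the line, $\alpha^+<\delta\alpha^+<x<\delta x$. The geodesic from $\alpha^+$ to $x$ then crosses its image under $\delta$. The last assertion follows because $v$ contains at most two points of $\Lambda$. Q.e.d.

## 3 Shadows and the error term

### 3.1 Shadows

Choose a topological ideal triangulation of the interior of $\Sigma$ and lift it to the universal cover. Its edges are pairs of vertices, which we call *neighbours*. Choose $m$ so that the neighbours of each vertex $v$ form at most $m$ orbits under $\delta_v$.

**Definition 3.1** [Shadow]. Removing two neighbours $a,b$ from the circle leaves two open arcs. Each is a *shadow* with *ends* $a$ and $b$, and each is *opposite* to the other.

A shadow is the disjoint union of a vertex and two shadows, its *children*. The shadows contained in a given shadow $S$ are $S$ and its descendants, so any two of them are disjoint or nested. There are finitely many $\Gamma$-orbits of shadows.

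We denote by $S^\flat$ the first, for the orientation of $S$, of its $2^m$ descendants of generation $m$. It shares an end with $S$.

The shadows of *level one* are the intervals of $L$ between consecutive neighbours of $p$. Those of level $N+1$ are the children of those of level $N$. Every $x\in K_0$ lies in a unique shadow $S_N(x)$ of level $N$.

**Lemma 3.2.** *Let $x\in K_0$. A vertex is an end of at most $m$ of the shadows $S_N(x)$. Hence $S_N(x)$ and $S_{N+m}(x)$ have no common end, and $S_{N+m}(x)\ne S_N(x)^\flat$.*

**Proof.** If $v$ is an end of $S_N(x)$, the other end is a neighbour of $v$ lying strictly between $\alpha^+$ and $x$ in $\partial\mathbb H^2\setminus v$. Different values of $N$ give different neighbours. By Lemma 2.3, these lie in different orbits under $\delta_v$. Finally, a common end of $S_N(x)$ and $S_{N+m}(x)$ would be an end of all the intermediate shadows. Q.e.d.

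### 3.2 The error term

Fix endpoints of gaps $s<t$ and put

$$I=[\alpha s,\alpha^{-1}t],\qquad \mathcal E_N=\{S_N(x)\mid x\in K_0\cap[s,t]\}.$$

The set $\mathcal E_N$ is finite. A shadow of level one never contains both $y$ and $\alpha y$, so the closures of the shadows in $\mathcal E_N$ lie in $I$.

For a nondecreasing function $f$ on $X\cap I$, let $f[J]$ be its increment between the endpoints of an interval $J$, and set

$$M_N(f)=\sum_{S\in\mathcal E_N}f[S].$$

**Proposition 3.3** [Error term]. *For each $N$ there is a finite set $\mathcal G_N$ of gaps in $[s,t]$ such that, for every nondecreasing $f$,*

$$0\le f(t)-f(s)-\sum_{J\in\mathcal G_N}f[J]\le M_N(f).$$

*In particular, if $M_N(f)\to0$, then $f(t)-f(s)$ is the sum of $f[J]$ over all gaps $J\subset[s,t]$.*

**Proof.** A point of $[s,t]$ lies in $K_0$, lies in a gap, or is isolated in $K^*$. It therefore has a neighbourhood in $[s,t]$ covered either by a shadow of $\mathcal E_N$ or by the closures of at most two gaps contained in $[s,t]$.

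By compactness, $[s,t]$ is covered by $\mathcal E_N$ and the closures of finitely many such gaps. Subdividing at all the endpoints gives the upper bound. The lower bound holds for any finite set of gaps in $[s,t]$, since gaps are disjoint. Q.e.d.

### 3.3 Finitely many models

For $S=S_N(x)\in\mathcal E_N$ with $N>m$, let $D(S)$ be the shadow opposite to $S_{N-m}(x)$. It contains $p$. By Lemma 3.2, $D(S)$ and $S$ have no common end, and their closures are disjoint.

The pairs $(D(S),S)$ lie in finitely many $\Gamma$-orbits. Choose representatives $(D_j,T_j)$ of these orbits. For each $S$, choose an index $j(S)$ and an element $g_S\in\Gamma$ such that

$$g_S(D(S),S)=(D_{j(S)},T_{j(S)}).\tag{4}$$

## 4 Identities for cross ratios

### 4.1 The general identity

Choose neighbours $w_-<I<w_+$ of $p$, each separated from $I$ by at least $m+2$ other neighbours of $p$. Let $A_\pm$ be the shadow with ends $p$ and $w_\pm$ which misses $I$. Then

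$$A=\overline{A_+}\cup p\cup\overline{A_-}$$

is a closed arc, disjoint from $I$, containing $p$ in its interior. It is contained in every $D(S)$.

**Theorem 4.1.** *For every monotone cross ratio and every arc $A'\subset A$ with endpoints in $X$,*

$$\mu(A',[s,t])=\sum_{\text{gaps }J\subset[s,t]}\mu(A',J).$$

**Proof.** Apply Proposition 3.3 to $f(y)=\mu(A',[\alpha s,y])$. Since

$$f[S]\le\mu(A_+,S)+\mu(p,S)+\mu(A_-,S),$$

it suffices to prove, for each $Z\in\{p,A_+,A_-\}$, that

$$\sum_{N>m}\ \sum_{S\in\mathcal E_N}\mu(Z,S)<\infty.\tag{5}$$

Let $S,S'\in\bigcup_{N>m}\mathcal E_N$ satisfy $j(S)=j(S')=j$. We claim that *if $g_SZ$ meets $g_{S'}Z$, then $g_Sp=g_{S'}p$.*

For $Z=p$, this holds because distinct vertices are disjoint.

Let $Z=A_\pm$ and write $S=S_N(x)$. Consider the chain $\mathcal C(S)$ of all shadows which contain $S$ and are contained in the shadow opposite to $Z$. It consists of at least $m+2$ shadows having $p$ as an end, followed by $S_1(x),\dots,S_N(x)$. A vertex other than $p$ is an end of at most one shadow of the first kind and, by Lemma 3.2, of at most $m$ of the second kind. So $p$ is the only vertex which is an end of at least $m+2$ shadows of $\mathcal C(S)$.

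The shadows $g_SZ$ and $g_{S'}Z$ lie in $D_j$. If they meet, they are nested. The chains $g_S\mathcal C(S)$ and $g_{S'}\mathcal C(S')$ both terminate at $T_j$, so one then contains the other. Their distinguished vertices therefore coincide, which proves the claim.

If $g_Sp=g_{S'}p$, then $g_{S'}^{-1}g_S$ is a power of $\alpha$ taking $S$ to $S'$. Given $S$, this leaves at most $k$ possibilities for $S'$, where $k$ is the number of integers $n$ with $\alpha^nI\cap I\neq\emptyset$.

Thus the arcs $g_SZ$ with $j(S)=j$ cover each point of $D_j$ at most $k$ times. Given finitely many of them, subdivide $D_j$ at their endpoints. Invariance, additivity in the first variable and nonnegativity give

$$\sum_S\mu(Z,S)=\sum_S\mu(g_SZ,T_j)\le k\,\mu(D_j,T_j).$$

Summing over the finitely many $j$ proves (5). Q.e.d.

**Proof of Theorems 1.1 and 1.2.** Take $t=\alpha^{-1}s$. Then $[s,t]$ contains exactly one gap from each $\langle\alpha\rangle$-orbit.

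At a boundary component, take $A'=p$ and note that $\mu(p,[s,t])=\ell_{\mathbf B}(\alpha)$. At a cusp, take for $A'$ the subarc of $A$ between $y$ and $\alpha^+$. The terms of (2) are then those of Theorem 4.1, up to a common sign. Q.e.d.

### 4.2 Differentiating at a cusp

All arcs in this paragraph have endpoints in $X$.

**Definition 4.2** [Bounded distortion]. An ordered cross ratio has *bounded distortion* if the following holds. For all disjoint closed arcs $D,T$ and every nondegenerate arc $T'\subset T$, there is $c>0$ such that

$$\mu(D',T')\ge c\,\mu(D',T)\quad\text{for all arcs }D'\subset D.$$

For example, suppose that for some embedding of $\Lambda$ in a circle, each function $(x,z)\mapsto\mathbf B(x,y,z,t)$ with $y\ne t$ is the restriction of a $C^1$ function with nonzero partial derivatives along the diagonal. If $D$ misses $[t,y]$, then $|\log\mathbf B(x,y,z,t)|/|x-z|$ extends to a positive continuous function on the compact set $(D\cap\Lambda)^2$. Hence $\mathbf B$ has bounded distortion.

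**Theorem 4.3.** *Let $\mathbf B$ have bounded distortion. Then (3) holds whenever the limits defining its terms exist. It also holds for limits taken along any one sequence $y_k\to\alpha^+$.*

**Proof.** Take $t=\alpha^{-1}s$, a nondegenerate arc $A'\subset A$, and $f$ as in the proof of Theorem 4.1. Apply Definition 4.2 to the finitely many triples $(D_j,T_j,T_j^\flat)$. By (4), there is $c>0$, independent of $A'$, such that $f[S^\flat]\ge c\,f[S]$ for all $S\in\mathcal E_N$ with $N>m$. Lemma 3.2 then gives

$$M_{N+m}(f)\le(1-c)M_N(f).$$

By bounded distortion again, $M_N(f)\le\mu(A',I)\le C\mu(A',[s,t])$, with $C$ independent of $A'$ and $N$. Hence $M_N(f)/\mu(A',[s,t])$ tends to $0$ uniformly in $A'$.

By Proposition 3.3, the series (2), divided by its left hand side, converges uniformly in $y$. We may therefore pass to the limit term by term. Q.e.d.

## 5 Identities for positive representations

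### 5.1 Positivity in flag manifolds

Let $\mathcal F$ be the flag manifold of a Θ-positive structure on $G$, with standard transverse flags $F_\infty$ and $F_0$. The unipotent radical $U$ of the stabiliser of $F_\infty$ acts simply transitively on the flags transverse to $F_\infty$.

The abelianisation of $U$ is a homomorphism $\pi:U\to\bigoplus_{\theta\in\Theta}\mathfrak u_\theta$. Each $\mathfrak u_\theta$ contains a preferred closed convex cone $c_\theta$, which has nonempty interior and contains no line. Put $\mathsf C=\bigoplus c_\theta$. An *automorphism* will mean an automorphism of the Lie algebra of $G$ which acts on $\mathcal F$.

We use the following facts from [GW, GLW]; see [FG] for split groups.

- **(P1)** The semigroup $U^{\ge0}$ generated by the sets $\exp(c_\theta)$ is the closure of its interior $U^{>0}$, and $U^{>0}U^{\ge0}\subset U^{>0}$.
- **(P2)** The set $U^{>0}F_0$ is a connected component of the set of flags transverse to both $F_\infty$ and $F_0$.
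- **(P3)** Call $(F,x_0,\dots,x_k)$ *positive* if some automorphism takes it to $(F_\infty,u_0F_0,\dots,u_kF_0)$ with all $u_i^{-1}u_{i+1}\in U^{>0}$. Positivity is invariant under cyclic permutations.

We call an automorphism as in (P3) a *normalisation* of the tuple. Note that $\pi(U^{\ge0})=\mathsf C$, and that $\pi(U^{>0})$ lies in the interior of $\mathsf C$.

Up to translations by $U$, two normalisations of a positive triple differ by an automorphism fixing $F_\infty$ and $F_0$. By (P2), this automorphism preserves $U^{>0}$. It therefore induces a linear automorphism of $\mathsf C$. It also follows that a normalisation of a subtriple $(F,x_i,x_j)$, with $i<j$, normalises the whole positive tuple.

For a positive quadruple $Q=(F,x_0,x_1,x_2)$, define

$$r(Q)=\max\{c\mid \pi(u_0^{-1}u_1)-c\,\pi(u_0^{-1}u_2)\in\mathsf C\}>0 .$$

By the previous paragraph, $r$ is well defined and invariant under automorphisms. A quadruple close to $Q$ has a nearby normalisation, with nearby $u_i$. Hence *$r$ is bounded away from zero on compact sets of positive quadruples.*

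View $U$ as a matrix group through the adjoint representation, with an operator norm. Choose a linear form $h$ such that $\|\mathrm{ad}\,Y\|\le h(Y)$ for all $\theta$ and all $Y\in c_\theta$. Put $|u|=h(\pi(u))$. Then $|uu'|=|u|+|u'|$, and expanding a product of exponentials gives

$$\|u-1\|\le e^{|u|}-1\qquad\text{for }u\in U^{\ge0}.\tag{6}$$

Write $u\le u'$ if $u^{-1}u'\in U^{\ge0}$. By (P1) and (6), the order intervals $\{u\mid u_1\le u\le u_2\}$ are compact, and a monotone sequence in an order interval converges.

### 5.2 The identity

**Definition 5.1** [Positive framed representation]. A *positive framed representation* is a homomorphism $\rho:\Gamma\to G$ together with an equivariant map $\xi:\mathcal V\to\mathcal F$ sending positively oriented tuples to positive tuples.

The cyclically ordered $\Gamma$-set $\mathcal V$ does not depend on which punctures are cusps. In this section we give the auxiliary metric a geodesic boundary at every puncture, and take $X=\Lambda$. This imposes no condition on $\rho$.

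After applying an automorphism, we have $\xi(p)=F_\infty$ and $\xi(v)=u(v)F_0$ for $v\ne p$, where

$$u(v)^{-1}u(w)\in U^{>0}\quad\text{whenever }v<w\text{ in }L.$$

For $x\in\Lambda\cap L$, define $u(x)$ as the limit of $u(v)$ as the vertex $v$ tends to $x$ from the right. If $x$ is the initial point of a vertex, take the limit from the left instead. These limits exist by monotonicity. The resulting map is nondecreasing and satisfies $u(\delta_v^-)\le u(v)\le u(\delta_v^+)$.

Put $\xi(x)=u(x)F_0$. This extension of $\xi$ is $\alpha$-equivariant. For a gap $J=\,]x,y[$, put

$$u_J=u(x)^{-1}u(y)\in U^{\ge0}.$$

**Theorem 5.2.** *Let $(\rho,\xi)$ be a positive framed representation and let $s<t$ be endpoints of gaps. Then*

$$u(s)^{-1}u(t)=\overrightarrow{\prod_{J\subset[s,t]}}u_J ,$$

*where the right hand side is the limit, over finite sets of gaps, of the products taken in the order of $L$. Moreover, at every endpoint $\delta^\pm$ of a gap,*

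$$\xi(\delta^\pm)=\lim_{n\to+\infty}\rho(\delta)^{\pm n}\xi(p).\tag{7}$$

By (7), the flags bounding a gap depend only on $\xi(p)$ and the monodromy of the corresponding pair of pants. For nonperipheral $\delta$, they are the attracting and repelling flags of $\rho(\delta)$; see [FG, FTWZ].

**Proof.** For a shadow $S\subset I$ with ends $a<b$ in $L$, put $\omega(S)=|u(b)|-|u(a)|$. This is the sum of the values of $\omega$ on the two children of $S$. We first find $c>0$ such that

$$\omega(S^\flat)\ge c\,\omega(S)\qquad\text{for all }S\in\mathcal E_N,\ N>m.\tag{8}$$

Fix a model $(D_j,T_j)$. Let $a,b$ be the ends of $T_j$, let $a,a'$ be those of $T_j^\flat$, and let $d,d'$ be those of $D_j$, so that $(a,a',b,d,d')$ is positively oriented.

Normalise $\xi$ at $a$ instead of $p$, writing $\xi(v)=\tilde u(v)F_0$. For every vertex $v\subset D_j$, the flag $\xi(v)$ belongs to the compact set

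$$\Omega_j=\{uF_0\mid \tilde u(d)\le u\le\tilde u(d')\}.$$

If $F=uF_0\in\Omega_j$, then $\tilde u(b)^{-1}u\in U^{>0}$ by (P1). So $(\xi(a),\xi(a'),\xi(b),F)$ is positive, and by (P3) so is $(F,\xi(a),\xi(a'),\xi(b))$. By compactness, there is $c>0$ such that $r\ge c$ on all these quadruples, for all $j$.

Now let $S\in\mathcal E_N$ with $N>m$. The vertex $g_Sp$ lies in $D_{j(S)}$. By equivariance, $r\ge c$ on the quadruple of flags at $p$ and at the ends of $S^\flat$ and $S$. Applying $h$, which is nonnegative on $\mathsf C$, gives (8).

By (8) and Lemma 3.2,

$$\sum_{S\in\mathcal E_{N+m}}\omega(S)\le(1-c)\sum_{S\in\mathcal E_N}\omega(S),$$

so these sums tend to zero. The function $f(x)=|u(x)|$ is nondecreasing and satisfies $f[S]\le\omega(S)$. Therefore

$$M_N(f)\longrightarrow0.\tag{9}$$

Let $J_1<\dots<J_k$ be gaps in $[s,t]$ which include those of $\mathcal G_N$. We can write

$$u(s)^{-1}u(t)=e_0\,u_{J_1}\,e_1\cdots u_{J_k}\,e_k,\qquad e_i\in U^{\ge0}.$$

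Proposition 3.3 gives $\sum|e_i|\le M_N(f)$. Delete the factors $e_i$ one at a time. By (6), deleting $e_i$ changes the product by at most $\exp(f(t)-f(s))\,|e_i|$ in norm. The product formula now follows from (9).

Finally, the vertices $\delta^{\pm n}p$ tend to $\delta^\pm$. If $\delta$ is peripheral, they do so from the side used to define $u(\delta^\pm)$, and (7) holds by definition. Otherwise $\delta^\pm\in K_0$, and we may assume that it lies in $[s,t]$. Then $\omega(S_N(\delta^\pm))\to0$, so by (6) the two one-sided limits agree. Q.e.d.

**Proof of Theorem 1.4.** Translate by $U$ so that $u(s)=1$. Write $\rho(\alpha)^{-1}=u\,l$, where $u\in U$ and $l$ fixes $F_\infty$ and $F_0$. Equivariance gives $u(\alpha^{-1}s)=u$. Apply Theorem 5.2 with $t=\alpha^{-1}s$. Q.e.d.

### 5.3 The case of $\mathrm{PGL}(n,\mathbb R)$

Here $U$ is the group of upper triangular unipotent matrices. For $1\le i<n$, let $f_i(x)$ be the $(i,i+1)$ entry of $u(x)$. Since $\rho(\alpha)^{-1}$ is upper triangular,

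$$f_i(\alpha^{-1}x)=\lambda_if_i(x)+\tau_i,$$

where $\lambda_i$ is the ratio of its $i$-th and $(i+1)$-th diagonal entries. The function $f_i$ is strictly increasing on vertices. Hence $\lambda_i>0$, and $f_i(\alpha^{-1}x)>f_i(x)$ for all $x$.

It follows that $\tau_i>0$ when $\lambda_i=1$. When $\lambda_i\ne1$, the function $f_i-o_i$, where $o_i=\tau_i/(1-\lambda_i)$, never vanishes and has constant sign.

**Corollary 5.3.** *For every positive framed representation in $\mathrm{PGL}(n,\mathbb R)$, summing over the $\langle\alpha\rangle$-orbits of gaps $]x,y[$, we have*

$$1=\sum\frac{f_i(y)-f_i(x)}{\tau_i}\quad\text{if }\lambda_i=1,\qquad\quad \log\lambda_i=\sum\log\frac{f_i(y)-o_i}{f_i(x)-o_i}\quad\text{if }\lambda_i\ne1 .$$

**Proof.** Consider the nondecreasing function $f_i$ in the first case, and $\pm\log|f_i-o_i|$ in the second. On $I$, its increments are bounded by a constant times those of $f$. Apply (9) and Proposition 3.3 with $t=\alpha^{-1}s$. Q.e.d.

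**Proof of Corollary 1.5.** Suppose that all peripheral monodromies are unipotent. At each puncture, all the $\tau_i$ are positive. So the monodromy is a single Jordan block and fixes a single flag. By (7), $\xi(\beta^-)=\xi(\beta^+)$ for peripheral $\beta$, and the terms indexed by $\mathcal S_\alpha$ vanish. Therefore

$$\sum_{\mathcal P_\alpha}\frac{f_i(\gamma^-)-f_i(\beta^+)}{\tau_i}=1\qquad(1\le i<n).$$

Up to a common scale and the numbering of the roots, the increments of $f_i$ are the $i$-th characters of [HS], and $\tau_i$ is the $i$-th Goncharov–Shen potential at the cusp. The summands are thus the gap terms which Huang and Sun express through simple root lengths, triple ratios and edge functions, and whose sum they bound above by $1$. Q.e.d.

## 6 A counterexample at a cusp

We prove Theorem 1.3 by adding to the Liouville current a second current, whose geodesics follow a simple geodesic for a long time after each deep excursion into the cusp.

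Let $\Gamma$ be the commutator subgroup of $\mathrm{PSL}(2,\mathbb Z)$, which uniformises a torus with one cusp. Take $\alpha(z)=z-6$, $L=\mathbb R$ and the Farey triangulation, so that $m=6$.

The set $K^*=K_0$ is a Cantor set modulo $\alpha$ [Mc]. It is invariant under $z\mapsto z+1$ and $z\mapsto-z$, because $\Gamma$ is normal in $H=\mathrm{PGL}(2,\mathbb Z)$. A partial quotient $a$ in a continued fraction gives at least $a$ shadows with a common end. So by Lemma 3.2, the points of $K_0\cap[0,1]$ have all partial quotients at most $6$.

Fix a nonatomic measure $\nu$ on $K_0$, invariant under the two maps above, with $\nu([0,1])=1$.

### 6.1 A geodesic current

Choose an integer $n\ge7$ with probability $p_n=7/(n(n+1))$, and put $k=\lfloor\log n\rfloor$. Let $c_1,\dots,c_k$ be the first partial quotients of an independent $\nu$-distributed point of $[0,1]$. We call the random word

$$c_k\cdots c_1\ n\ c_1\cdots c_k$$

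a *block*, and $n$ its *centre*. The centre is the only digit greater than $6$. The mean length $\bar l$ of a block is finite.

Let $(a_i)_{i\in\mathbb Z}$ be the stationary concatenation of independent blocks. Thus block number $0$ has the length-biased law, the index $0$ is uniformly placed in it, and the other blocks have the original law. The law of $(a_i)$ is invariant under the shift and under $i\mapsto1-i$.

Let $\eta_0$ be the law of

$$(x,y)=\big(-[a_0;a_{-1},a_{-2},\dots],\ [0;a_1,a_2,\dots]\big)$$

on the set $R$ of pairs of irrationals in $]-\infty,-1[\,\times\,]0,1[$.

We use classical reduction theory (see [Se]). Every $H$-orbit of pairs of distinct irrationals meets $R$. Two points of $R$ lie in the same orbit exactly when their digit sequences differ by a shift. Hence $\eta_0$ extends uniquely to an $H$-invariant measure $\eta$ on pairs of distinct irrationals.

Reversing the digits corresponds to $(x,y)\mapsto(-1/y,-1/x)$. So $\eta$ is also invariant under exchanging the two coordinates.

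**Lemma 6.1.** *For real $s<t$, both $Y\eta([-\infty,-Y]\times[s,t])$ and $Y\eta([Y,+\infty]\times[s,t])$ tend to $7\nu([s,t])/\bar l$ as $Y\to+\infty$.*

**Proof.** By invariance and subdivision, it suffices to treat the first expression with $[s,t]\subset[0,1]$. For $n\ge7$, the event $a_0=n$ has probability $p_n/\bar l$. Given this event, $y$ shares its first $\lfloor\log n\rfloor$ partial quotients with a $\nu$-distributed point. Since $\nu$ has no atoms, the conditional probability that $y\in[s,t]$ tends to $\nu([s,t])$. Finally, $\sum_{n\ge Y}p_n\sim7/Y$. Q.e.d.

Let $d$ be the angular metric on $\mathbb{RP}^1$, and let $|J|$ denote the length of an arc.

**Lemma 6.2.** *There are $C,q\ge1$ and $0<\kappa\le1$ such that, for every arc $J$ and every $\varepsilon>0$,*

$$\eta\{(x,y)\mid d(x,y)\ge\varepsilon,\ y\in J\}\le C\varepsilon^{-q}|J|^\kappa .$$

**Proof.** We first show that $\eta_0(y\in J)\le C|J|^\kappa$. Here we may use Euclidean length on $[0,1]$.

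Read $a_1,a_2,\dots$ up to and including the $(j+1)$-th centre. Let $\Delta$ be the interval of numbers whose continued fraction begins with this word. Distinct values of $\Delta$ have disjoint interiors. Given block $0$ and its position, the word determines the centres of blocks $1,\dots,j$. Since $p_n\le1/8$, each value of $\Delta$ has probability at most $8^{-j}$.

Let $Z_i$ be the product of $a+1$ over the digits $a$ of block $i$. Then $|\Delta|\ge(Z_0\cdots Z_{j+1})^{-2}$. A block with centre $n$ has $Z_i\le(n+1)^5$, so $Z_i^{1/10}$ has finite mean, including for $i=0$. By independence and Markov's inequality, there is a constant $b>0$ such that the event $|\Delta|<e^{-bj}$ has probability at most $C8^{-j}$.

An interval of length $e^{-bj}$ meets at most three values of $\Delta$ of at least that length. So it contains $y$ with probability at most $(C+3)8^{-j}$. This proves the first estimate.

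Next, we show that every pair of irrationals with $d(x,y)\ge\varepsilon$ is carried into $R$ by an element of $H$ with entries $O(\varepsilon^{-4})$.

Each of the two arcs between $x$ and $y$ contains a rational of height $O(\varepsilon^{-1})$. Join these two rationals to $\infty$ through their convergents. Some Farey edge of the resulting path separates $x$ from $y$. Sending this edge to $\{0,\infty\}$, by a matrix with entries $O(\varepsilon^{-1})$, produces two points of opposite signs. Their distance is at least a constant times $\varepsilon^3$.

Applying $z\mapsto1/z$ and $z\mapsto-z$ if necessary, we obtain, in some order, points $x'<0<y'$ with $|x'|\ge\max(1,y')$. The bound on their distance forces $y'=O(\varepsilon^{-3})$. Subtracting $\lfloor y'\rfloor$ gives a pair in $R$. If its order is wrong, apply $z\mapsto-1/z$.

There are $O(\varepsilon^{-16})$ elements of $H$ with entries $O(\varepsilon^{-4})$, and each is $O(\varepsilon^{-8})$-Lipschitz. Summing the first estimate over these elements proves the lemma. Q.e.d.

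In particular, the set of pairs with a prescribed endpoint is $\eta$-null.

### 6.2 The cross ratio

Let $\langle xy|zt\rangle$ be half the $\eta$-measure of the set of pairs which separate $\{x,y\}$ from $\{z,t\}$. The two points of such a pair are at distance at least

$$\varepsilon=\min(d(x,y),d(z,t)).$$

By Lemma 6.2, $\langle xy|zt\rangle$ is finite when $\varepsilon>0$. For $\lambda>0$, $x\ne t$ and $y\ne z$, define

$$\mathbf B(x,y,z,t)=\mathbf b(x,y,z,t)\,e^{\lambda\langle xt|zy\rangle-\lambda\langle xy|zt\rangle},\qquad \mathbf b(x,y,z,t)=\frac{(x-y)(z-t)}{(x-t)(z-y)},$$

with value $0$ when $\varepsilon=0$.

**Proposition 6.3.** *The function $\mathbf B$ is an ordered Hölder cross ratio.*

**Proof.** Invariance is clear. Let $\chi$ be the indicator function of the oriented arc bounded by a variable pair. When $\{x,z\}$ and $\{y,t\}$ are disjoint,

$$\langle xy|zt\rangle-\langle xt|zy\rangle=\frac12\int(\chi(x)-\chi(z))(\chi(y)-\chi(t))\,d\eta .$$

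This gives both cocycle identities. In the remaining cases, both sides of these identities vanish.

The functions $\mathbf B$ and $\mathbf b$ have the same sign. For $(z,x,t,y)$ positively oriented,

$$\log\mathbf B(x,y,z,t)=\log\mathbf b(x,y,z,t)+\lambda\,\eta([z,x]\times[t,y])>0.\tag{10}$$

The order and normalisation conditions follow.

Now move each of the four points by at most $r\le\varepsilon/4$. Consider a pair which separates in one configuration but not in the other. Its two points are at distance at least $\varepsilon/2$, and one of them is within $r$ of $x$, $y$, $z$ or $t$. By Lemma 6.2, $\langle xy|zt\rangle$ changes by at most $C\varepsilon^{-q}r^\kappa$.

The same estimate shows that $e^{\lambda\langle xt|zy\rangle}$ is Hölder on compact subsets of $\{x\ne t,\ y\ne z\}$. On such a subset, $\mathbf b$ is Lipschitz and $|\mathbf b|\le C\varepsilon$. Therefore $\mathbf b\,e^{-\lambda\langle xy|zt\rangle}$ changes by at most

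$$Cr+C\varepsilon\min(1,\varepsilon^{-q}r^\kappa)\le C'r^{\kappa/q}.$$

If instead $r>\varepsilon/4$, it changes by $O(r)$, since both of its values are $O(r)$. Q.e.d.

**Proof of Theorem 1.3.** Let $s<t$ be real. By (10) and Lemma 6.1, as $y\to\pm\infty$,

$$y\,\log\mathbf B(\infty,t,y,s)\longrightarrow(t-s)+\frac{7\lambda}{\bar l}\,\nu([s,t]).$$

This limit is the derivative at $\alpha^+=\infty$ in the coordinate $1/y$. It is positive, and continuous in $(s,t)$.

Every gap has $\nu$-measure zero. By McShane's identity, the Euclidean lengths of the gaps in one period add up to $6$. A period has $\nu$-measure $6$. Hence

$$\sum_{\mathcal P_\alpha}W_{\mathbf B}(P)=\frac1{1+7\lambda/\bar l},$$

which takes every value in $]0,1[$ as $\lambda$ varies. Q.e.d.

## References

[BS] J. Birman and C. Series, *Geodesics with bounded intersection number on surfaces are sparsely distributed*, Topology 24 (1985), 217–225.

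[Bo] B. Bowditch, *A proof of McShane's identity via Markoff triples*, Bull. London Math. Soc. 28 (1996), 73–78.

[BIPP] M. Burger, A. Iozzi, A. Parreau and M. B. Pozzetti, *Positive crossratios, barycenters, trees and applications to maximal representations*, arXiv:2103.17161.

[CZZ] R. Canary, T. Zhang and A. Zimmer, *Cusped Hitchin representations and Anosov representations of geometrically finite Fuchsian groups*, Adv. Math. 404 (2022).

[FP] F. Fanoni and M. B. Pozzetti, *Basmajian-type inequalities for maximal representations*, arXiv:1611.00286.

[FTWZ] X. Flamm, N. Tholozan, T. Wang and T. Zhang, *Positive representations over real closed fields*, arXiv:2601.05102.

[FG] V. Fock and A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006), 1–211.

[GLW] O. Guichard, F. Labourie and A. Wienhard, *Positivity and representations of surface groups*, arXiv:2106.14584.

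[GW] O. Guichard and A. Wienhard, *Generalizing Lusztig's total positivity*, Invent. Math. (2025), arXiv:2208.10114.

[HS] Y. Huang and Z. Sun, *McShane identities for higher Teichmüller theory and the Goncharov–Shen potential*, Mem. Amer. Math. Soc. (2023), arXiv:1901.02032.

[LM] F. Labourie and G. McShane, *Cross ratios and identities for higher Teichmüller–Thurston theory*, Duke Math. J. 149 (2009), arXiv:math/0611245.

[LT] F. Labourie and S. P. Tan, *The probabilistic nature of McShane's identity: planar tree coding of simple loops*, arXiv:1707.07441.

[Mc] G. McShane, *Simple geodesics and a series constant over Teichmüller space*, Invent. Math. 132 (1998), 607–632.

[Mi] M. Mirzakhani, *Simple geodesics and Weil–Petersson volumes of moduli spaces of bordered Riemann surfaces*, Invent. Math. 167 (2007), 179–222.

[Se] C. Series, *The modular surface and continued fractions*, J. London Math. Soc. 31 (1985), 69–80.

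[Ya] Z. Yao, *Critical exponent rigidity for Θ-positive representations*, arXiv:2505.17559.
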